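\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title[A converse of the Casten--Holland--Matano theorem]{A converse of the\\ Casten--Holland--Matano theorem:\\ stable solutions of Neumann problems\\ characterize convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth bounded domain of $\R^n$ is convex if and only if, for every constant vector $b$ and every nonlinearity $f$, all stable Neumann solutions of $\Delta u+\langle b,\nabla u\rangle+f(u)=0$ are constant. With strict stability in place of stability, this extends to quasilinear operators, including the $p$-Laplacian and the mean curvature operator.

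The drift cannot simply be omitted, but it can be traded for geometry. In particular, a planar domain, or a domain of $\R^3$ with connected boundary, is convex if and only if none of its affine images carries a nonconstant stable solution of $\Delta u+f(u)=0$.

We also obtain a converse of a theorem of Jimbo: a Riemannian manifold has nonnegative Ricci curvature if and only if none of its convex domains carries such a solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Casten and Holland~\cite{CH} and Matano~\cite{Mat} discovered that, in a bounded convex domain, the stable solutions of $\Delta u+f(u)=0$ with Neumann data are constant, whatever $f$ is. The same conclusion holds for equations with gradient terms, by work of Hess~\cite{Hess}, and on manifolds with nonnegative Ricci curvature, by work of Jimbo~\cite{Jim}. Dipierro, Pinamonti and Valdinoci~\cite{DPV} proved it for $C^2$ solutions of quasilinear equations in uniformly convex domains. They asked what role the geometry of the domain really plays, and to what extent convexity is needed.

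The known answers are sufficient conditions on either side. Nonconstant stable solutions exist in domains with a suitable neck~\cite{Mat,KS}. They do not exist in certain rotationally symmetric nonconvex domains~\cite{Mat}, nor when $\sup f'$ lies below a spectral constant of the domain, as shown by Nordmann~\cite{Nor}. See also~\cite{CCR,CCM} for other rigidity results and~\cite{Cab} for a recent survey. To our knowledge, no construction is available in an arbitrary nonconvex domain.

The purpose of this paper is to show that convexity is \emph{necessary}, as soon as the equation is allowed to contain a constant drift. Every smooth bounded nonconvex domain, in any dimension and of any topology, then carries a nonconstant stable solution, however small its defect of convexity may be. The same method gives converses for the equation without drift, and a converse of Jimbo's theorem.
\medskip

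We now fix the setting. Throughout, $\Omega\subset\R^n$, with $n\ge2$, is a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. Given $V\in C^\infty(\Ob)$, we write
\[
d\mu:=e^V\,dx,\qquad \dive_V X:=\dive X+\langle\nabla V,X\rangle,
\]
and we consider, for $f\in C^1(\R)$, the problem
\begin{equation}\label{eq}
\begin{cases}
\dive_V\big(a(|\nabla u|)\nabla u\big)+f(u)=0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The choice $V=0$ gives the Neumann problem of~\cite{DPV}. The choice $V(x)=\langle b,x\rangle$ adds a constant drift $b$, and the equation remains invariant under translations.

As in~\cite{DPV}, we assume that $a\in C^{1,1}_{loc}((0,+\infty))$ and that
\[
a(t)>0,\qquad \lambda_1(t):=a(t)+ta'(t)>0\qquad\text{for all }t>0.
\]
We also assume that, for some $p>1$,
\begin{equation}\label{atzero}
t^{2-p}a(t)\text{ and }t^{2-p}\lambda_1(t)\text{ have finite positive limits as }t\to0.
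\end{equation}
Nothing is required at infinity. Thus every $p$-Laplacian is included, and so is the mean curvature operator (with $p=2$). The function $a$ is fixed in all the statements below. For $\xi\ne0$, the matrix
\[
A(\xi):=a(|\xi|)\,\mathrm{Id}+\frac{a'(|\xi|)}{|\xi|}\,\xi\otimes\xi
\]
has eigenvalues $a(|\xi|)$ and $\lambda_1(|\xi|)$. If $p\ge2$ it extends continuously to $\xi=0$, and if $p=2$ then $A(0)$ is positive definite.

\begin{defi}
A solution of~\eqref{eq} is a function $u\in C^1(\Ob)$ such that
\[
\int_\Omega a(|\nabla u|)\langle\nabla u,\nabla\varphi\rangle\,d\mu=\int_\Omega f(u)\varphi\,d\mu
\]
for every Lipschitz function $\varphi$. Here $a(|\xi|)\xi:=0$ for $\xi=0$.
\end{defi}

If $p\ge 2$, we call every Lipschitz function admissible. If $p<2$, we also require its gradient to vanish in a neighborhood of $\{\nabla u=0\}$.

\begin{defi}
Given a solution $u$, let
\[
Q(\varphi):=\int_\Omega\Big(\langle A(\nabla u)\nabla\varphi,\nabla\varphi\rangle-f'(u)\varphi^2\Big)\,d\mu .
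\]
The solution is stable if $Q(\varphi)\ge0$ for all admissible $\varphi$. It is strictly stable if there is $c>0$ such that $Q(\varphi)\ge c\,(\int_\Omega|\varphi|\,d\mu)^2$ for all admissible $\varphi$. A pattern is a nonconstant strictly stable solution.
\end{defi}

For $p=2$, strict stability just means that the first eigenvalue of the linearized problem is positive.
\medskip

Our basic tool is a condition for the existence of patterns which involves neither $a$ nor $f$. By a \emph{cut} we mean a continuous function $\psi:\Ob\to\R$ that changes sign and that, near its zero set $\Sigma$, is the restriction of a smooth function with nonvanishing gradient. On $\Sigma$ we consider the unit normal and the weighted mean curvature
\[
N:=\nabla\psi/|\nabla\psi|,\qquad H:=\dive_V N .
\]

\begin{defi}
Two cuts $\psi_1,\psi_2$ form a trap for $(\Omega,V)$ if
\begin{itemize}
\item[(T1)] $\{\psi_1\ge0\}\subset\{\psi_2>0\}$;
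\item[(T2)] $\langle N_1,\nu\rangle<0$ on $\Sigma_1\cap\partial\Omega$, and $\langle N_2,\nu\rangle>0$ on $\Sigma_2\cap\partial\Omega$;
\item[(T3)] $\min_{\Sigma_1}H_1>\max_{\Sigma_2}H_2$.
\end{itemize}
\end{defi}

\begin{teo}\label{TH:T}
If $(\Omega,V)$ has a trap, then~\eqref{eq} has a pattern for some $f\in C^\infty(\R)$.
\end{teo}

The proof builds on two classical ideas: a stable solution can be found between ordered barriers~\cite{Mat}, and barriers can be obtained by composing a one-dimensional front with a distance function~\cite{FM,Chen}. What matters for us is that $\Sigma_1$ and $\Sigma_2$ may be far apart and unrelated, so that we never have to locate a stationary interface between them.
\medskip

The main result of the paper is the following characterization.

\begin{teo}\label{main1}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is convex;
\item[(ii)] for every $b\in\R^n$ and every $f\in C^1(\R)$, problem~\eqref{eq} with $V(x)=\langle b,x\rangle$ has no patterns.
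\end{itemize}
If $p=2$, they are also equivalent to:
\begin{itemize}
\item[(iii)] for every such $b$ and $f$, all stable solutions are constant.
\end{itemize}
More precisely, suppose that the tangent hyperplane at $x_0\in\partial\Omega$ meets $\Omega$. Then, for every sufficiently large $\Lambda$, there is a pattern with $b=\Lambda\nu(x_0)$ and some $f\in C^\infty(\R)$.
\end{teo}

The new implication is that (ii) forces (i). The opposite one is known for the Laplacian~\cite{Hess}. In general it follows by adapting the argument of~\cite{SZ,FSV,DPV}, and we give a proof that does not require $u\in C^2(\Ob)$.

The mechanism is that of a flame holder. Think of $-b$ as a strong wind, and of $f$ as a reaction whose front is much slower than the wind. At $x_0$ the wind is orthogonal to the wall and blows away from it, so a small flame attached there cannot be pushed along the wall, and it survives. On the other hand, the flame cannot reach the far upwind part of $\Omega$. A sheltered point with a part of the domain upwind of it exists exactly when $\Omega$ is not convex.

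For the Laplacian, the nonlinearity does not have to be tailored to the domain. For instance, any cubic $u(1-u)(u-\alpha)$ with $\alpha\in(0,1)\setminus\{1/2\}$ detects every failure of convexity.

\begin{teo}\label{main2}
Let $f_0\in C^1(\R)$ vanish at $0$, at $1$ and at exactly one point of $(0,1)$, with $f_0'(0)<0$, $f_0'(1)<0$ and $\int_0^1f_0\ne0$. If $\Omega$ is not convex, there is $b\in\R^n$ such that the problem
\[
\eps^2\Delta u+\eps\langle b,\nabla u\rangle+f_0(u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega
\]
has a nonconstant stable solution for all sufficiently small $\eps>0$.
\end{teo}

We next turn to the equation without drift. We say that a domain is \emph{pattern-free} if problem~\eqref{eq} with $V=0$ has no patterns in it, for any $f\in C^1(\R)$. Given a hyperplane $\Pi$ disjoint from $\Ob$, we take orthonormal coordinates in which $\Pi=\{x_n=0\}$ and $\Omega\subset\{x_n>0\}$. For $m\ge1$, we define the solid of revolution
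\[
\Omega_{\Pi,m}:=\big\{(x',y)\in\R^{n-1}\times\R^{m+1}\ :\ (x',|y|)\in\Omega\big\}.
\]

\begin{teo}\label{main3}
{\rm(a)} The domain $\Omega$ is convex if and only if all the solids $\Omega_{\Pi,m}$ are pattern-free.

{\rm(b)} Let $n=2$, or let $n=3$ and $\partial\Omega$ be connected. Then $\Omega$ is convex if and only if all its images under invertible affine maps are pattern-free.
\end{teo}

For the Laplacian, the absence of patterns in ring-shaped domains with convex section goes back to~\cite{Mat}, and (a) provides the converse. Additional dimensions were used to simulate a drift in the work of de Dios Pont~\cite{dDP} on hot spots. By (b), the convex domains form the largest affine invariant class of smooth bounded planar domains in which the Casten--Holland--Matano theorem holds.

Finally, problem~\eqref{eq} makes sense on a Riemannian manifold, and there the curvature assumption of~\cite{Jim,BPT,DPV2} turns out to be necessary as well.

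\begin{teo}\label{main4}
A smooth Riemannian manifold of dimension $n\ge2$ has $\Ric\ge0$ if and only if all its smooth relatively compact domains with convex boundary are pattern-free.

In fact, if $\Ric$ has a negative eigenvalue at a point, then every neighborhood of that point contains a smooth domain which is not pattern-free and whose boundary has strictly positive principal curvatures.
\end{teo}

The closest earlier converses that we know of reduce to ordinary differential equations. They are due to Yanagida~\cite{Yan}, for variable diffusion on an interval, and to Bandle, Punzo and Tesei~\cite{BPT}, for surfaces of revolution. Thin convex tubes in the presence of negative curvature were used by Khan and Nguyen~\cite{KN} to study the fundamental gap.

Three comments may clarify the scope of these results.
\begin{itemize}
\item One cannot restrict to $b=0$ in Theorem~\ref{main1}. By Theorem~\ref{main3}(a), a solid torus of revolution with convex section is pattern-free, for every operator in our class. Describing the individual pattern-free domains is a different problem, which we do not solve.
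\item For $p>2$, one-dimensional fronts may have finite width (see Section~7 of~\cite{FSV}), and can then slide along a cylindrical portion of a convex domain. This is why condition (ii) is phrased in terms of strict stability.
\item We do not know whether Theorem~\ref{main3}(b) holds for $n\ge4$, or for $n=3$ and disconnected boundary.
\end{itemize}
\medskip

Section~\ref{S:T} is devoted to Theorem~\ref{TH:T}. Theorems~\ref{main1}, \ref{main2}, \ref{main3} and~\ref{main4} are then proved, in this order, in Sections~\ref{S:1}--\ref{S:4}.

\section{A geometric criterion for patterns: proof of Theorem~\ref{TH:T}}\label{S:T}

We first work under the additional assumption that
\begin{equation}\label{global}
C_0^{-1}t^{p-2}\le a(t),\,\lambda_1(t)\le C_0\,t^{p-2}\qquad\text{for all }t>0.
\end{equation}
We use the following case of Theorem~2 of Lieberman~\cite{Lieb}. Assume~\eqref{global}, and let $v\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ be a weak solution of $\dive_V(a(|\nabla v|)\nabla v)=k$, with $k\in L^\infty(\Omega)$ and zero conormal data. Then $v\in C^1(\Ob)$ and
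\begin{equation}\label{lieb}
\|\nabla v\|_\infty\le C,
\end{equation}
where $C$ depends only on $\Omega$, $V$, $p$, $C_0$ and upper bounds for $\|v\|_\infty$ and $\|k\|_\infty$.

\begin{lem}\label{barr}
Assume~\eqref{global}. Let $\underline u,\overline u\in C^1(\Ob)$, with $\underline u<\overline u$ in $\Ob$. Suppose that the fields $\underline W:=a(|\nabla\underline u|)\nabla\underline u$ and $\overline W:=a(|\nabla\overline u|)\nabla\overline u$ belong to $C^1(\Ob)$ and satisfy
\begin{equation}\label{strict}
\begin{aligned}
\dive_V\underline W+f(\underline u)&>0>\dive_V\overline W+f(\overline u)&&\text{in }\Ob,\\
\langle\underline W,\nu\rangle&\le0\le\langle\overline W,\nu\rangle&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Then, for every $s$ in a neighborhood of $0$, problem~\eqref{eq} with nonlinearity $f+s$ has a stable solution $u$ with $\underline u<u<\overline u$. For almost every such $s$, this solution is strictly stable.
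\end{lem}

\begin{proof}
Let $\Phi(t):=\int_0^t ra(r)\,dr$ and let $F$ be a primitive of $f$. By the direct method, for each $s\in\R$ the functional
\[
E_s(v):=\int_\Omega\big(\Phi(|\nabla v|)-F(v)-sv\big)\,d\mu
\]
attains its minimum $m(s)$ on $\mathcal K:=\{v\in W^{1,p}(\Omega):\underline u\le v\le\overline u\}$.

Choose $\eta>0$ such that $\underline u+\eta<\overline u-\eta$ and
\[
\dive_V\underline W+f(\underline u+r)+s>0>\dive_V\overline W+f(\overline u-r)+s
\]
in $\Ob$, whenever $0\le r\le\eta$ and $|s|\le\eta$. Let $|s|<\eta$, let $u$ be a minimizer and set $\zeta:=(\underline u+\eta-u)_+$. Then $u+\zeta\in\mathcal K$. Using the convexity of $\xi\mapsto\Phi(|\xi|)$ and integrating by parts, we get
\begin{align*}
0\ge E_s(u)-E_s(u+\zeta)&\ge\int_\Omega\Big(-\langle\underline W,\nabla\zeta\rangle+\int_u^{u+\zeta}(f(r)+s)\,dr\Big)d\mu\\
&\ge\int_\Omega\int_u^{u+\zeta}\big(\dive_V\underline W+f(r)+s\big)\,dr\,d\mu .
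\end{align*}
The last integrand is positive where $\zeta>0$. Hence $\zeta=0$, that is, $u\ge\underline u+\eta$. Similarly $u\le\overline u-\eta$. Thus $u+t\varphi\in\mathcal K$ for every Lipschitz $\varphi$ and small $|t|$. It follows that $u$ is a weak solution, and it belongs to $C^1(\Ob)$ by~\cite{Lieb}.

The function $\Phi(|\xi|)$ is $C^2$ away from the origin, and everywhere if $p\ge2$. So, for admissible $\varphi$,
\begin{equation}\label{taylor}
E_s(u+t\varphi)-E_s(u)=\frac{t^2}2\,Q(\varphi)+o(t^2),
\end{equation}
and $u$ is stable.

The function $m$ is concave and globally Lipschitz, being an infimum of affine functions with bounded slopes. In particular it has a second order Taylor expansion at almost every $s$. For such $s$ there is $C>0$ with
\[
E_s(v)-t\int_\Omega v\,d\mu\ \ge\ m(s+t)\ \ge\ m(s)+m'(s)t-Ct^2
\]
for all $t\in\R$ and $v\in\mathcal K$. Taking $v=u$ gives $m'(s)=-\int_\Omega u\,d\mu$. Optimizing in $t$, we then find
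\[
E_s(v)-E_s(u)\ge\frac1{4C}\Big(\int_\Omega(v-u)\,d\mu\Big)^2\qquad\text{for all }v\in\mathcal K.
\]
We choose $v=u+t|\varphi|$ and use~\eqref{taylor}. Since $Q(|\varphi|)=Q(\varphi)$, strict stability follows.
\end{proof}

Next we replace cuts by distance functions.

\begin{lem}\label{collar}
Let $\psi_1,\psi_2$ be cuts satisfying {\rm(T1)} and {\rm(T2)}. There are $d_1,d_2\in C(\Ob)$ such that, for all small $\rho>0$, the sets $S_i:=\{|d_i|\le\rho\}$ have the following properties:
\begin{itemize}
\item[(a)] $d_i$ is smooth and $|\nabla d_i|=1$ near $S_i$, and $S_i$ shrinks to $\Sigma_i$ as $\rho\to0$;
\item[(b)] $\nabla d_i=N_i$ and $\dive_V\nabla d_i=H_i$ on $\Sigma_i$;
\item[(c)] $\partial_\nu d_1<0$ on $S_1\cap\partial\Omega$, and $\partial_\nu d_2>0$ on $S_2\cap\partial\Omega$;
\item[(d)] $\{d_1\ge-\rho\}\subset\{d_2\ge\rho\}$, $\max d_1>\rho$ and $\min d_2<-\rho$.
\end{itemize}
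\end{lem}

\begin{proof}
The zero set of the smooth extension of $\psi_i$ is a hypersurface containing the compact set $\Sigma_i$. The signed distance from it, with the sign of $\psi_i$, is smooth near $\Sigma_i$. Interpolating between this distance and $\psi_i$ with a cut-off function, we obtain $d_i\in C(\Ob)$ that has the sign of $\psi_i$ everywhere and equals the signed distance near $\Sigma_i$. This gives (b), and the other properties follow by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:T}]
We redefine $\lambda_1(t):=\lambda_1(1)t^{p-2}$ for $t>1$ and then set $a(t):=t^{-1}\int_0^t\lambda_1$. This leaves $a$ unchanged on $(0,1]$ and, in view of~\eqref{atzero}, it ensures~\eqref{global}. It is enough to find a pattern for the new coefficient with $\|\nabla u\|_\infty<1$.

By (T3) and Lemma~\ref{collar}, we can fix $h\in\R$ and $\theta,\rho>0$ such that (a)--(d) hold and
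\begin{equation}\label{gap}
\dive_V\nabla d_1\ge h+\theta\ \text{ in }S_1,\qquad \dive_V\nabla d_2\le h-\theta\ \text{ in }S_2.
\end{equation}
Let $\beta(t):=ta(t)$ and $z(t):=(\rho^2-t^2)_+^2$. For $\sigma>0$, define
\[
U(t):=\int_{-\infty}^t\beta^{-1}(\sigma z(r))\,dr,\qquad M:=U(\rho).
\]
Then $U\in C^1(\R)$, and $U$ is an increasing homeomorphism of $[-\rho,\rho]$ onto $[0,M]$. We define a continuous function $f_*$ by
\[
f_*(U(t)):=-\sigma\big(z'(t)+hz(t)\big)\qquad\text{for }t\in\R,
\]
together with $f_*(r):=-\sigma r/M$ for $r<0$ and $f_*(r):=-\sigma(r-M)/M$ for $r>M$. As $|t|\nearrow\rho$ we have $z''+hz'\to8\rho^2$. Therefore
\begin{equation}\label{decr}
f_*\text{ is strictly decreasing near }0\text{ and near }M.
\end{equation}

For $0<\eta<M/2$, set
\[
\underline u:=U(d_1)-\eta,\qquad\overline u:=U(d_2)+\eta .
\]
By (d), $\underline u<\overline u$ and $\max\underline u=M-\eta>\eta=\min\overline u$. In particular, no constant lies between these functions. The associated fields $\underline W=\sigma z(d_1)\nabla d_1$ and $\overline W=\sigma z(d_2)\nabla d_2$ belong to $C^1(\Ob)$, and they satisfy the boundary inequalities in~\eqref{strict} by (c). From~\eqref{gap} we obtain, in the whole of $\Ob$,
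\begin{align*}
\dive_V\underline W+f_*(\underline u)&\ge\theta\sigma z(d_1)+f_*(U(d_1)-\eta)-f_*(U(d_1)),\\
\dive_V\overline W+f_*(\overline u)&\le-\theta\sigma z(d_2)+f_*(U(d_2)+\eta)-f_*(U(d_2)).
\end{align*}
For small $\eta$, the first right-hand side is positive and the second is negative. Indeed, where $U(d_i)$ lies in a small fixed neighborhood of $\{0,M\}$, this follows from~\eqref{decr}. Elsewhere $z(d_i)$ is bounded away from zero, and we use the uniform continuity of $f_*$.

Since $\Ob$ is compact, \eqref{strict} holds for any smooth $f$ that is close enough to $f_*$ in the uniform norm. We take $\|f-f_*\|_\infty\le\sigma$. Lemma~\ref{barr} gives a pattern $u$ for $f+s$, with some $|s|\le\sigma$.

It remains to bound the gradient. Let $\tau:=\sigma^{1/(p-1)}$. With constants independent of $\sigma$, we have $M\le C\tau$, $-M\le u\le2M$ and $|f(u)+s|\le C\sigma$. The function $u/\tau$ solves the problem with coefficient $\tau^{2-p}a(\tau t)$ and source $(f(u)+s)/\sigma$. This coefficient satisfies~\eqref{global} with the same $C_0$. Hence $\|\nabla u\|_\infty\le C\tau$ by~\eqref{lieb}, and we conclude by taking $\sigma$ small.
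\end{proof}

This section applies without changes if the Euclidean metric is replaced by any smooth Riemannian metric defined near $\Ob$. Indeed, signed distances have the same local properties, and the equation written in coordinates is still covered by Theorem~2 of~\cite{Lieb}, which allows coefficients depending on $x$.

\section{Proof of Theorem~\ref{main1}}\label{S:1}

We begin with convex domains. Given a solution $u$, we write $A$ for $A(\nabla u)$ and $a$ for $a(|\nabla u|)$, and we set
\[
\cR:=\{x\in\Ob:\nabla u(x)\ne0\}.
\]
Near each point of $\cR$ the problem is uniformly elliptic. By standard interior and boundary regularity~\cite{LU}, $u\in C^2(\cR)\cap W^{3,2}_{loc}(\cR\cap\Omega)$, and the Neumann condition holds pointwise.

\begin{lem}\label{sub}
Let $v\in C(\Ob)\cap C^1(\cR)$ vanish outside $\cR$. Suppose that
\begin{equation}\label{subeq}
\int_\Omega\big(\langle A\nabla v,\nabla\zeta\rangle-f'(u)v\zeta\big)\,d\mu\le0
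\end{equation}
for every Lipschitz $\zeta\ge0$ with compact support in $\cR$. Then, for every $\eps>0$, the function $v_\eps:=(v-\eps)_+$ is admissible and
\begin{equation}\label{Qeps}
Q(v_\eps)\le\eps\int_\Omega f'(u)v_\eps\,d\mu .
\end{equation}
In particular, if $u$ is strictly stable then $v\le0$.
\end{lem}

\begin{proof}
The function $v_\eps$ is Lipschitz and has compact support in $\cR$. Taking $\zeta=v_\eps$ gives~\eqref{Qeps}. If $u$ is strictly stable, it follows that $\int_\Omega v_\eps\,d\mu\le C\eps$, and we let $\eps\to0$.
\end{proof}

\begin{lem}\label{convex}
Let $\Omega$ be a smooth relatively compact domain of a Riemannian manifold. Suppose that $\partial\Omega$ has second fundamental form $\mathrm{II}\ge0$ and that $\Ric-\nabla^2V\ge0$. Then~\eqref{eq} has no patterns. If $p=2$, all stable solutions are constant.
\end{lem}

\begin{proof}
Let $w:=|\nabla u|$ and $S:=\nabla^2u$. We differentiate the equation in the direction $\nabla u$ and commute derivatives. This gives the Bochner formula
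\[
\dive_V(wA\nabla w)=\operatorname{tr}(SAS)+a\,(\Ric-\nabla^2V)(\nabla u,\nabla u)-f'(u)w^2
\]
in $\cR\cap\Omega$. We have $\nabla w=S\nabla u/w$. Computing the trace in an orthonormal basis containing $\nabla u/w$, we see that $\operatorname{tr}(SAS)\ge\langle A\nabla w,\nabla w\rangle$. Hence
\[
\dive_V(A\nabla w)+f'(u)w\ge0\qquad\text{in }\cR\cap\Omega .
\]
On $\cR\cap\partial\Omega$ the gradient of $u$ is tangential, so $A\nu=a\nu$. Differentiating the Neumann condition along $\nabla u$, we find there
\[
\langle A\nabla w,\nu\rangle=-\frac aw\,\mathrm{II}(\nabla u,\nabla u)\le0 .
\]
The field $A\nabla w$ and its divergence are continuous on $\cR$. We may thus integrate by parts, and $w$ satisfies~\eqref{subeq}. If $u$ is strictly stable, Lemma~\ref{sub} gives $w=0$.

Now let $p=2$ and let $u$ be stable. Then $A$ is bounded and uniformly positive definite, and $Q\ge0$ on $H^1(\Omega)$. Letting $\eps\to0$ in~\eqref{Qeps}, we obtain $w\in H^1(\Omega)$ and $Q(w)\le0$. So $w$ minimizes $Q$, and it is a nonnegative weak solution of the linearized equation with zero conormal data. The Harnack inequality holds up to the boundary, by flattening and even reflection. Hence either $w\equiv0$ or $w>0$ in $\Ob$. The latter is impossible: by the Neumann condition, $w$ vanishes at any maximum point of $u$ in $\Ob$.
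\end{proof}

We now come to the key construction. Its point is that $\gamma$ does not depend on $\delta$.

\begin{lem}\label{key}
Suppose that the tangent hyperplane at $x_0\in\partial\Omega$ meets $\Omega$, and let $e:=-\nu(x_0)$. There is $\gamma>0$ such that, for every $\delta>0$, one can find cuts $\psi_1,\psi_2$ satisfying {\rm(T1)}, {\rm(T2)} and
\begin{equation}\label{normals}
\langle N_1,e\rangle\le\delta\ \text{ on }\Sigma_1,\qquad\langle N_2,e\rangle\ge\gamma\ \text{ on }\Sigma_2 .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $x_0=0$, $e=e_n$ and $\delta<1$. By hypothesis, $\min_{\Ob}x_n<0$. By Sard's theorem, the restriction of $x_n$ to $\partial\Omega$ has a regular value $c\in(\min_{\Ob}x_n,0)$. Thus $|\nu_n|<1$ on $\partial\Omega\cap\{x_n=c\}$.

The second cut is obtained by bending the hyperplane $\{x_n=c\}$ near $\partial\Omega$. Let $\varrho\in C^\infty(\R^n)$ satisfy $\varrho=0$ and $\nabla\varrho=\nu$ on $\partial\Omega$, and $|\nabla\varrho|<1$ in $\Omega$. A suitable truncation of the signed distance from $\partial\Omega$ has these properties. Then $\varrho_n:=\partial_n\varrho$ satisfies $|\varrho_n|<1$ on $\Ob\cap\{x_n=c\}$. By compactness, there are $\alpha\in(0,1/3)$ and $\eta>0$ such that $\min_{\Ob}x_n<c-\eta$, $c+\eta<0$ and
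\[
\varrho_n^2\le1-3\alpha\qquad\text{in }\Ob\cap\{|x_n-c|\le\eta\}.
\]
For small $\kappa>0$, we define
\[
\psi_2:=x_n-c+\kappa\,(\alpha-\varrho_n)\tanh(\varrho/\kappa).
\]
In $\Ob$ we have $|\psi_2-(x_n-c)|\le2\kappa<\eta$. So $\psi_2$ changes sign and $\Sigma_2\subset\{|x_n-c|\le\eta\}$. Moreover,
\[
\nabla\psi_2=e_n+(\alpha-\varrho_n)\tanh'(\varrho/\kappa)\,\nabla\varrho+O(\kappa),
\]
and the error term vanishes on $\partial\Omega$. It follows that $\partial_\nu\psi_2=\alpha>0$ on $\partial\Omega$. Since $0<\tanh'\le1$, for small $\kappa$ we also have $|\nabla\psi_2|\le4$ and
\[
\partial_n\psi_2\ge1-\alpha-\varrho_n^2-C\kappa\ge\alpha\qquad\text{on }\Sigma_2 .
\]
Hence $\psi_2$ is a cut with the required properties, for $\gamma:=\alpha/4$.

The first cut is a small sphere centered slightly above $x_0$. For small $r>0$, let
\[
q:=\tfrac12\delta r\,e_n,\qquad\psi_1(x):=r-|x-q| .
\]
Then $\psi_1$ is a cut, $\{\psi_1\ge0\}\subset B_{2r}$, and $N_1=(q-x)/r$ on $\Sigma_1$. Since $\partial\Omega$ is smooth and $\nu(0)=-e_n$, we have $x_n\ge-Cr^2$ in $\Ob\cap B_{2r}$. For the same reason, $|\langle x,\nu\rangle|\le Cr^2$ and $\nu_n\le-1/2$ on $\partial\Omega\cap B_{2r}$. Therefore, if $r$ is small,
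\[
\langle N_1,e_n\rangle\le\frac\delta2+Cr\le\delta\ \text{ on }\Sigma_1,\qquad
\langle N_1,\nu\rangle\le-\frac\delta4+Cr<0\ \text{ on }\Sigma_1\cap\partial\Omega .
\]
Finally, on $\{\psi_1\ge0\}$ we have $x_n\ge-Cr^2>c+\eta$, and so $\psi_2>0$. This is (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{convex}, (i) implies (ii), and it implies (iii) if $p=2$. Clearly (iii) implies (ii).

Next we observe that
\begin{equation}\label{tangent}
\text{if $\Omega$ is not convex, some tangent hyperplane to $\partial\Omega$ meets $\Omega$.}
\end{equation}
Otherwise $\Omega$, being connected, would lie in the intersection $K$ of all the open inner half-spaces bounded by tangent hyperplanes. The set $K$ is convex and disjoint from $\partial\Omega$. So $\Omega$ would be open and closed in $K$, hence equal to $K$.

It remains to prove the last assertion of the theorem. We apply Lemma~\ref{key} with $\delta=\gamma/2$. For $b=\Lambda\nu(x_0)=-\Lambda e$, we have $H_i=\dive N_i-\Lambda\langle N_i,e\rangle$. By~\eqref{normals},
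\[
\min_{\Sigma_1}H_1\ge-C-\frac{\Lambda\gamma}2,\qquad\max_{\Sigma_2}H_2\le C-\Lambda\gamma,
\]
with $C$ independent of $\Lambda$. Thus (T3) holds for $\Lambda>4C/\gamma$, and Theorem~\ref{TH:T} provides a pattern.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{S:2}

Replacing $u$ by $1-u$ and $f_0(r)$ by $-f_0(1-r)$ if necessary, we assume that $\int_0^1f_0>0$. By the classical theory of bistable fronts~\cite{FM}, there are $h\in\R$ and $U\in C^2(\R)$ with
\[
U''+hU'+f_0(U)=0,\qquad U'>0,\qquad U(-\infty)=0,\qquad U(+\infty)=1,
\]
and $U',U''\to0$ at $\pm\infty$. Multiplying by $U'$ and integrating, we see that $h<0$.

Recalling~\eqref{tangent}, we apply Lemma~\ref{key} with $\delta=\gamma/4$, and then Lemma~\ref{collar}. We set
\[
b:=-\frac{2|h|}\gamma\,e,\qquad V(x):=\frac{\langle b,x\rangle}\eps,\qquad\theta:=\frac{|h|}4 .
\]
By~\eqref{normals}, $\langle b,\nabla d_1\rangle\ge h/2$ on $\Sigma_1$ and $\langle b,\nabla d_2\rangle\le2h$ on $\Sigma_2$. Hence we can fix $\rho$ so that, for all small $\eps$,
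\begin{equation}\label{gap2}
\eps\dive_V\nabla d_1\ge h+\theta\ \text{ in }S_1,\qquad\eps\dive_V\nabla d_2\le h-\theta\ \text{ in }S_2 .
\end{equation}
Since $f_0'(0)<0$, $f_0'(1)<0$ and $U'>0$, we can also fix $\eta\in(0,1/4)$ and $c>0$ such that
\begin{equation}\label{margin}
\theta U'+f_0(U-\eta)-f_0(U)\ge c,\qquad\theta U'+f_0(U)-f_0(U+\eta)\ge c\qquad\text{in }\R .
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi(t)=t$ for $|t|\le\rho/2$ and $\chi'(t)=0$ for $|t|\ge\rho$. Define
\[
\underline u:=U(\chi(d_1)/\eps)-\eta,\qquad\overline u:=U(\chi(d_2)/\eps)+\eta .
\]
By Lemma~\ref{collar}, these functions are $C^2$, with $\underline u<\overline u$ and $\partial_\nu\underline u\le0\le\partial_\nu\overline u$. Moreover $\max\underline u>\min\overline u$ for small $\eps$.

We claim that, uniformly in $\Ob$ as $\eps\to0$,
\[
\eps^2\dive_V\nabla\underline u\ge-f_0(U)+\theta U'-o(1),
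\]
where $U$ and $U'$ are evaluated at $\chi(d_1)/\eps$. Where $|d_1|\le\rho/2$, this follows from~\eqref{gap2} and the equation of $U$. Elsewhere $|\chi(d_1)|/\eps\ge\rho/(2\eps)$, so $f_0(U)$, $U'$ and $U''$ tend to zero uniformly. The left-hand side then tends to zero too, because $\eps\nabla V$ is bounded. This proves the claim.

By~\eqref{margin}, we get $\eps^2\dive_V\nabla\underline u+f_0(\underline u)\ge c-o(1)>0$. In the same way, $\eps^2\dive_V\nabla\overline u+f_0(\overline u)<0$. Lemma~\ref{barr}, with $a=1$, $f=\eps^{-2}f_0$ and $s=0$, gives a stable solution between $\underline u$ and $\overline u$, which cannot be constant. \qed

\section{Proof of Theorem~\ref{main3}}\label{S:3}

\begin{proof}[Proof of part (a)]
Let $\ell$ be the distance from $\Pi$ and let $V:=m\log\ell$. On vector fields lifted from $\Omega$, the divergence in $\Omega_{\Pi,m}$ is $\dive_V$. Also, the Lebesgue measure of $\Omega_{\Pi,m}$ projects to a multiple of $\mu$.

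Suppose that $\Omega$ is convex, and let $u$ be a strictly stable solution in $\Omega_{\Pi,m}$. If $O_t$ is a one-parameter group of rotations of the variable $y$, then $u\circ O_t$ is a solution for every $t$. We differentiate its weak formulation at $t=0$, for test functions with compact support in $\cR$. This shows that $v:=\partial_t(u\circ O_t)|_{t=0}$ satisfies~\eqref{subeq} with equality. Lemma~\ref{sub}, applied to $\pm v$, gives $v=0$. Hence $u$ depends only on $(x',|y|)$, and it defines a strictly stable solution of~\eqref{eq} in $\Omega$ with the concave function $V$. By Lemma~\ref{convex}, it is constant.

Suppose now that $\Omega$ is not convex. Recalling~\eqref{tangent}, take $e$ and $\gamma$ from Lemma~\ref{key}. Choose $\Pi$ so that $\ell(x)=L-\langle e,x\rangle$ on $\Ob$, with $L$ large. Then $\nabla V=-(m/\ell)e$, and~\eqref{normals} gives
\[
\min_{\Sigma_1}H_1\ge-C-\frac{m\delta}{\min_{\Ob}\ell},\qquad\max_{\Sigma_2}H_2\le C-\frac{m\gamma}{\max_{\Ob}\ell},
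\]
with $C$ independent of $m$. Taking $\delta<\gamma\min\ell/\max\ell$ and then $m$ large, we obtain a trap for $(\Omega,V)$. It lifts to a trap for $(\Omega_{\Pi,m},0)$, and Theorem~\ref{TH:T} applies.
\end{proof}

For part (b) we squeeze the domain towards a line. Given a smooth bounded domain $D\subset\R^{n-1}\times\R$, with outer normal $\nu=(\nu',\nu_n)$, let
\[
D_\eps:=\{(\eps y,t):(y,t)\in D\}.
\]
Let $t$ be a regular value of the height $x_n$ on $\partial D$, and let $\omega$ be a connected component of the section $\{y:(y,t)\in D\}$. The logarithmic derivative of the measure of $\omega$ with respect to the height is
\begin{equation}\label{J}
J(\omega):=-\frac1{|\omega|}\int_{\partial\omega}\frac{\nu_n}{|\nu'|},
\end{equation}
where, for $n=2$, the integral is a sum over the two endpoints. The next lemma transfers to thin domains the one-dimensional condition of~\cite{BPT}, namely the failure of log-concavity. We allow a non-Euclidean metric, for use in Section~\ref{S:4}.

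\begin{lem}\label{thin}
Let $D'$ be a connected component of $D\cap\{x_n<T\}$. Let $t_1<t_2<T$ be regular values at which $D'$ has nonempty sections. Suppose that $J(\omega_1)<J(\omega_2)$ whenever $\omega_i$ is a component of the section of $D'$ at height $t_i$, for $i=1,2$.

Let $g$ be a smooth metric, defined near the projection of $\overline D$ on the $x_n$-axis, with $g_{jk}=\delta_{jk}$ and $\partial_lg_{jk}=0$ on the axis. Then, for small $\eps$, the pair $(D_\eps,0)$ has a trap with respect to $g$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. On each component $\omega$ of the section of $D'$ at height $t_i$, we solve the Neumann problem
\[
\Delta\chi_i=-J(\omega)+(-1)^i\delta\,\frac{|\partial\omega|}{|\omega|}\ \text{ in }\omega,\qquad
\Big\langle\nabla\chi_i,\frac{\nu'}{|\nu'|}\Big\rangle=\frac{\nu_n}{|\nu'|}+(-1)^i\delta\ \text{ on }\partial\omega .
\]
The compatibility condition is~\eqref{J}. These components have smooth boundaries and disjoint closures, so $\chi_i$ extends to a function in $C_c^\infty(\R^{n-1})$.

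Fix $0<\tau<T-t_2$. For $(y,t)\in\overline D$, we define
\[
\psi_i(\eps y,t):=\begin{cases}\max\{t_i-t+\eps^2\chi_i(y),-\tau\}&\text{if }(y,t)\in\overline{D'},\\-\tau&\text{otherwise.}\end{cases}
\]
The relative boundary of $\overline{D'}$ in $\overline D$ lies at height $T$. Hence, for small $\eps$, these functions are continuous, and they are cuts satisfying (T1).

Near $\Sigma_i$, the Euclidean gradient of $\psi_i$ is $(\eps\nabla\chi_i,-1)$, and its only nonzero second derivatives are the entries of $\nabla^2\chi_i$. Thus $H_i=\Delta\chi_i+O(\eps)$. In the variables $(y,t)$, the set $\Sigma_i$ approaches the closure of the section at height $t_i$. So (T3) holds if $\delta$, and then $\eps$, are small.

Finally, $(\nu',\eps\nu_n)$ is an outer conormal to $D_\eps$. Its scalar product with $d\psi_i$ in the metric $g$, at points of $\Sigma_i\cap\partial D_\eps$, is
\[
\eps\big(\langle\nu',\nabla\chi_i\rangle-\nu_n\big)+O(\eps^2)=\eps\big((-1)^i\delta|\nu'|+o(1)\big).
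\]
Since $t_i$ is a regular value, this gives (T2).
\end{proof}

\begin{proof}[Proof of part (b)]
Affine images of a convex domain are convex, so they are pattern-free by Lemma~\ref{convex}. Suppose that $\Omega$ is not convex. By Theorem~\ref{TH:T}, it suffices to verify the hypothesis of Lemma~\ref{thin} for $D=\Omega$, in suitable orthonormal coordinates.

We call a point of $\partial\Omega$ hyperbolic if the product of the principal curvatures is negative there. Such points exist. For $n=2$, this is because a domain whose boundary has nonnegative curvature is convex. For $n=3$, it follows from the theorem of Chern and Lashof~\cite{CL} that a closed connected surface in $\R^3$ with nonnegative Gauss curvature bounds a convex body.

The Gauss map is a local diffeomorphism near a hyperbolic point. By Sard's theorem, we can thus choose the direction $e_n$ so that $x_n$ is a Morse function on $\partial\Omega$ with at least one hyperbolic critical point. A further small change of direction makes the critical values distinct, because their gradients with respect to the direction are the critical points themselves. Let $x_*=(0,t_*)$ be the lowest hyperbolic critical point.

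Between critical values, the sections of $\Omega$ change by isotopy. At a critical point that is not hyperbolic, either a small component appears or disappears, or (for $n=3$) a small hole opens or closes inside a component. So components of sections neither merge nor split below $t_*$, and therefore
\begin{equation}\label{conn}
\text{each component of $\Omega\cap\{x_n<t_*\}$ has connected sections.}
\end{equation}

Near $x_*$, the boundary is a graph $x_n=t_*+q(y)$, with $q(0)=0$ and $\nabla q(0)=0$. In particular $|\nu'|\le C|y|$ there. Since $x_*$ is hyperbolic, the Morse lemma shows that the sections are locally connected on one side of $t_*$, and consist locally of two pieces on the other side. The latter side is $t<t_*$ if $\nu(x_*)=-e_n$, and $t>t_*$ if $\nu(x_*)=e_n$.

Let $\omega(t)$ be a component of the section that contains one of these two pieces. We claim that, as $t\to t_*$ from that side,
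\begin{equation}\label{blow}
-\nu_n(x_*)\,J(\omega(t))\to+\infty .
\end{equation}
For $n=2$, an endpoint of $\omega(t)$ tends to $0$, and $1/|\nu'|$ diverges at that endpoint. For $n=3$, $\partial\omega(t)$ contains an arc joining a point that tends to $0$ with a point at a fixed distance from $0$. The integral of $1/|\nu'|\ge1/(C|y|)$ over this arc diverges. In both cases $\nu_n$ is close to $\nu_n(x_*)$ near $x_*$. The part of the integral in~\eqref{J} away from $x_*$ stays bounded, and so does $|\omega(t)|$. This proves~\eqref{blow}.

Suppose first that $\nu(x_*)=-e_n$. We take $T=t_*$ and let $D'$ be a component of $\Omega\cap\{x_n<T\}$ that contains one of the two pieces. By~\eqref{conn} and~\eqref{blow}, its sections are connected and $J\to+\infty$ as $t\nearrow t_*$. We fix $t_1$ close to $t_*$, and then take $t_2$ much closer.

Suppose now that $\nu(x_*)=e_n$. We take $T$ slightly larger than $t_*$, and let $D'$ be the component of $\Omega\cap\{x_n<T\}$ having $x_*$ in its closure. No merging occurs at the level $t_*$, so by~\eqref{conn} the section of $D'$ just below $t_*$ is connected. Its only change of topology at $t_*$ is that it is cut open at $x_*$. Hence, for $t_*<t<T$, the section of $D'$ has at most two components, each containing one of the two pieces. By~\eqref{blow}, $J\to-\infty$ on each of them as $t\searrow t_*$. We fix $t_2\in(t_*,T)$, and then take $t_1>t_*$ much closer to $t_*$.

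In both cases the hypothesis of Lemma~\ref{thin} is satisfied.
\end{proof}

\section{Proof of Theorem~\ref{main4}}\label{S:4}

If $\Ric\ge0$, the conclusion is contained in Lemma~\ref{convex}. Suppose instead that $\Ric$ is negative on a unit vector at some point. We take Fermi coordinates $(x',t)$ along the geodesic with this initial velocity. Let $R(t)$ be the symmetric matrix for which the Jacobi equation reads $Y''+R(t)Y=0$. We choose the parallel frame so that
\[
R(0)=\operatorname{diag}(k_1,\dots,k_{n-1}),\qquad\text{where }\sum_ik_i<0 .
\]

The metric is as in Lemma~\ref{thin}. Its Christoffel symbols vanish on the axis, and $\Gamma^i_{nn}=(R(t)x')_i+O(|x'|^2)$ for $i<n$. In the coordinates $(y,t)$, with $x'=\eps y$, the symbols $\Gamma^i_{nn}$ with $i<n$ are divided by $\eps$, while all the others are multiplied by nonnegative powers of $\eps$. Consequently, as $\eps\to0$, the Riemannian Hessian of a fixed smooth function $G(y,t)$ converges locally uniformly, in these coordinates, to
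\begin{equation}\label{limH}
\cH G:=D^2G-\langle R(t)y,\nabla_yG\rangle\,dt^2,
\end{equation}
where $D^2G$ is the ordinary Hessian.

We construct $G$ by rounding a box. Choose $c_i>k_i$ with $\sum_ic_i<0$. For small $\tau>0$, let $\mathcal F$ be the family of the $2n-1$ functions
\[
\phi_0:=t^2-\tau^2,\qquad\phi_i^\pm:=\pm y_i-1+\frac{c_i}2t^2,
\]
and let $B$ be the compact set where all of them are nonpositive. We have $\cH\phi_0=2\,dt^2$. On $B\cap\{\phi_i^\pm\ge-\tau\}$ we have $\pm y_i=1+O(\tau)$, and so
\[
\cH\phi_i^\pm=\big(c_i\mp(R(t)y)_i\big)\,dt^2=\big(c_i-k_i+O(\tau)\big)\,dt^2 .
\]
We fix $\tau$ so small that these coefficients are positive and $|c_i|\tau^2<1$. Notice that $\cH|y|^2=2|dy|^2-2\langle R(t)y,y\rangle\,dt^2$. Hence, for small $\delta>0$ and every $\phi\in\mathcal F$, the function $\tilde\phi:=\phi+\delta|y|^2$ satisfies
\begin{equation}\label{posH}
\cH\tilde\phi>0\qquad\text{on }B\cap\{\phi\ge-\tau\}.
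\end{equation}
We also require that $\delta|y|^2\le\tau/2$ on $B$.

For large $K$, let
\[
G:=\sum_{\phi\in\mathcal F}e^{K\tilde\phi},
\]
and let $l\in(1/2,1)$ be a regular value of $G$. Then $\{G\le l\}\subset B$. At a point of $\{G=l\}$, at least one term of the sum exceeds $1/(4n)$, whereas the terms with $\phi<-\tau$ are at most $e^{-K\tau/2}$. Since
\[
\cH G\ge K\sum_{\phi\in\mathcal F}e^{K\tilde\phi}\,\cH\tilde\phi ,
\]
it follows from~\eqref{posH} that, if $K$ is large in terms of $\delta$,
\begin{equation}\label{posG}
\cH G>0\qquad\text{on }\{G=l\}.
\end{equation}

The section of $B$ at height $t$ has measure $\prod_i(2-c_it^2)$. Since $\sum_ic_i<0$, there is $T\in(0,\tau)$ at which this measure is larger than at $0$. Let $S(t)$ be the measure of $\omega(t):=\{y:G(y,t)<l\}$. For $|t|\le T$, it converges to the measure of the section of $B$ as $K\to\infty$ and then $\delta\to0$. So, for small $\delta$ and large $K$, we have $S(T)>S(0)$. We can also ensure that $G(0,t)<1/2$ for $|t|\le T$.

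The function $G$ is convex in $y$. Thus, for $|t|\le T$, the set $\omega(t)$ is convex and contains the origin, and $\nabla_yG\ne0$ on its boundary. Therefore $S$ is smooth on $[-T,T]$, and it is even. Pick $t_2\in(0,T)$ with $S'(t_2)>0$, and let $t_1:=-t_2$. Then
\[
J(\omega(t_1))<0<J(\omega(t_2)).
\]

Let $D$ be the component of $\{G<l\}$ containing the origin. Its sections for $|t|\le T$ are the sets $\omega(t)$. By Lemma~\ref{thin} and the Riemannian version of Theorem~\ref{TH:T}, the domain $D_\eps$ is not pattern-free for small $\eps$. By~\eqref{limH} and~\eqref{posG}, the Riemannian Hessian of its defining function is positive definite along $\partial D_\eps$, so the principal curvatures of $\partial D_\eps$ are strictly positive. Since $\tau$ and $\eps$ can be taken arbitrarily small, $D_\eps$ can be placed in any neighborhood of the given point. \qed

\end{document}
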